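\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\title[Torsion in Boundary Coinvariants]
{A Short Proof of Torsion in Boundary Coinvariants for Affine Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\1}{{\mathbf 1}}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a torsion free lattice in a group $G$ with an affine
topological Tits system, and let $\Omega$ be the Furstenberg boundary of $G$.
G.~Robertson proved that $H_0(\Gamma;C(\Omega,\ZZ))$ is finitely generated
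and that the class $[\1]$ of the constant function has finite order. Except in
types $\widetilde G_2$, $\widetilde F_4$, $\widetilde E_8$, his theorem shows
that this order is less than the covolume of $\Gamma$. This article gives a
short proof, which treats all types alike and removes the exceptions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a theorem of Robertson \cite[Theorem 2.1]{R}
on lattices acting on the boundary of an affine building. The main examples
are torsion free lattices $\Gamma$ in a group such as
$G=\mathrm{SL}_{n+1}(\QQ_p)$, acting on the Furstenberg boundary $\Omega$ of
$G$. The theorem says that the group of coinvariants
$\Omega_\Gamma=H_0(\Gamma;C(\Omega,\ZZ))$ is finitely generated, and it bounds
the order of the class $[\1]$ in terms of the covolume of $\Gamma$.

The proof in \cite{R} subdivides boundary sets along galleries of a suitable
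type, records the subdivision in a transition matrix, and estimates the number
of galleries. A second choice of gallery gives the sharper bound
$\ord([\1])<\covol(\Gamma)$. That choice requires two special vertices in a
chamber, so the classification of affine diagrams is used and three types are
excluded.

The proof below uses no galleries, transition matrices or classification. We
attach to each chamber a $\{0,1\}$-valued function on $\Omega$. The sum of
these functions around a special vertex is constant, and so is their sum
around the opposite face. Adding over a fundamental domain in these two ways
gives a relation $m\cdot[\1]=0$ with $m<\covol(\Gamma)$. The integer $m$ is
positive because a triangle cannot have two obtuse angles. Finite generation
comes from the fact that local geodesics are geodesics.

The idea of summing in two ways is due to Robertson. The closest earlier
argument is his proof for trees \cite[Section 1]{R1}, which sums over vertices
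and over edges. Our counting of orbits, and the use of a partition of $\Omega$
far from a base point, also have counterparts in \cite[Section 3]{R}. The
contribution here is a choice of functions for which a count like the one for
trees works in every dimension, together with the angle estimate and a shorter
route to finite generation. For lattices in reductive $p$-adic groups, Emerson
and Meyer \cite{EM} used equivariant KK-theory to show that the Euler
characteristic of $\Gamma$ annihilates the class of the unit in
$K_0(C(\Omega)\rtimes\Gamma)$. That class is the image of $[\1]$ under a
homomorphism, so their result does not by itself bound the order of $[\1]$ in
$\Omega_\Gamma$.

Section \ref{statement} fixes the notation and states the theorem, and Section
\ref{proof} proves it. Section \ref{lowrank}, which is not needed for the
proof, evaluates $m$ in two cases.

\section{Boundary Coinvariants of a Lattice}\label{statement}

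The hypotheses are those of \cite{R}. Thus $(G,\fI,N,S)$ is an affine
topological Tits system \cite[Definition 2.3]{Ga}, whose building $\Delta$ is
irreducible, of dimension $n\ge1$. The building is thick and locally finite.
The locally compact group $G$ acts on it by type preserving isometries, and
the stabilizer $G_\tau$ of each simplex $\tau$ is compact and open. Since types
are preserved, $G_\tau$ fixes $\tau$ pointwise. The {\it Iwahori} subgroup
$\fI$ is the stabilizer of a chamber. The action is {\it strongly transitive}:
all pairs consisting of an apartment and a chamber in it lie in one $G$-orbit.
As the action is proper, this holds for the complete system of apartments
\cite{Kr}, which is the one we use.

A vertex $v$ is {\it special} if, in an apartment containing $v$, every wall
is parallel to a wall through $v$. Special vertices exist, and the property
depends only on the type of $v$ \cite[1.3.7]{BT}. Fix a special type $\fs$. By
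an {\it $\fs$-panel} we mean a simplex of dimension $n-1$ with no vertex of
type $\fs$. Write $\alpha_\fs$ for the number of chambers containing a given
vertex of type $\fs$, and $q_\fs+1$ for the number containing a given
$\fs$-panel. By thickness, $q_\fs\ge2$.

Two sectors are equivalent if they have a common subsector. The equivalence
classes are the chambers at infinity, and they form the {\it boundary}
$\Omega$. It is a compact homogeneous space $G/B$, where $B$ is the stabilizer
of one of its points. For a special vertex $v$, the unique sector based at $v$
which represents $\omega\in\Omega$ is written $[v,\omega)$
\cite[Lemma 9.7]{Ron}. If $\Gamma$ is a subgroup of $G$, put
\[
\Omega_\Gamma=H_0(\Gamma;C(\Omega,\ZZ))
=C(\Omega,\ZZ)\big/\langle g\cdot f-f : g\in\Gamma,\ f\in C(\Omega,\ZZ)\rangle .
\]
The class of a function $f$ is written $[f]$, and $\1$ is the constant function
with value $1$. Covolumes refer to the Haar measure which gives $\fI$ mass $1$.

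\begin{theorem}\label{main}
With $G$ as above, let $\Gamma$ be a torsion free lattice in $G$. Then the
abelian group $\Omega_\Gamma$ is finitely generated, the class $[\1]$ is a
torsion element of it, and
\[
\ord([\1])<\covol(\Gamma).
\]
\end{theorem}

\begin{remark}
This contains every assertion of \cite[Theorem 2.1]{R}. The bound stated there
is $q_\fs\cdot\covol(\Gamma)$ in general, and $\covol(\Gamma)$ when the type is
not $\widetilde G_2$, $\widetilde F_4$ or $\widetilde E_8$.
\end{remark}

\begin{remark}\label{free}
The group $\Gamma$ acts freely on the simplices of $\Delta$, because
$\Gamma\cap G_\tau$ is discrete, compact and torsion free. Each double coset
$\Gamma g\fI$ therefore contributes $1$ to the volume of $\Gamma\backslash G$.
Hence $\covol(\Gamma)$ is the number of $\Gamma$-orbits of chambers, and this
number is finite.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

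The building $\Delta$ is a complete CAT(0) space, and its apartments are
isometrically embedded Euclidean spaces \cite[Theorem 11.16]{AB}. We use the
following textbook facts.
\begin{itemize}
\item[({\bf F1})] Any two chambers lie in a common apartment. So do any chamber
and some sector representing a given $\omega\in\Omega$ \cite[Lemma 9.4]{Ron}.
\item[({\bf F2})] Two points are joined by a unique geodesic, and every local
geodesic is a geodesic. From each point there is a unique ray asymptotic to a
given ray \cite[II.1.4, II.8.2]{BH}.
\item[({\bf F3})] If two asymptotic rays start at distinct points $x,x'$, then
the angles which they make with the segment $[x,x']$ have sum at most $\pi$
\cite[II.9.3]{BH}.
\end{itemize}

For $x\in\Delta$ and $\omega\in\Omega$, let $r_x^\omega$ be the unit speed ray
from $x$ to the barycentre of the chamber at infinity $\omega$. In an apartment
containing $x$ and a sector representing $\omega$, it is the half-line from $x$
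in the direction of the central axis of the sector. In particular it is
parallel to no wall. The ray determines $\omega$, since distinct chambers at
infinity have disjoint interiors \cite[Section 11.8]{AB}. Also
$g\,r_x^\omega=r_{gx}^{g\omega}$ for $g\in G$.

For a chamber $\sigma$, let $M_\sigma$ be the group of $G_\sigma$-invariant
functions $\Omega\to\ZZ$. The orbits of the open subgroup $G_\sigma$ on the
compact space $G/B$ are open, and so finite in number. Thus $M_\sigma$ is a
finitely generated subgroup of $C(\Omega,\ZZ)$.

\begin{definition}
Let $\sigma$ be a chamber, let $F_\sigma$ be its $\fs$-panel, and let $x$ be
the barycentre of $F_\sigma$. For $\omega\in\Omega$, put
\[
h_\sigma(\omega)=
\begin{cases}
1&\text{if $r_x^\omega(t)\in\sigma$ for all sufficiently small $t>0$},\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

We have $g\cdot h_\sigma=h_{g\sigma}$ for $g\in G$. Hence
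$h_\sigma\in M_\sigma\subset C(\Omega,\ZZ)$, and the class $[h_\sigma]$ depends
only on the $\Gamma$-orbit of $\sigma$.

\begin{lemma}\label{sums}
There is an integer $\beta\le\alpha_\fs$ such that, for every $\fs$-panel $F$
and every vertex $v$ of type $\fs$,
\begin{equation}\label{relations}
\sum_{\sigma\supset F}h_\sigma=\1
\qquad\text{and}\qquad
\sum_{\sigma\ni v}h_\sigma=\beta\cdot\1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be the barycentre of $F$ and let $\omega\in\Omega$. By ({\bf F1}), some
apartment contains $F$ and $r_x^\omega$. The ray is transverse to the wall
through $F$, so it immediately enters the interior of a chamber containing $F$.
Interior points of a chamber lie in no other chamber, and the first identity
follows.

The second sum is $G_v$-invariant, and $G_v$ is transitive on $\Omega$. Indeed,
a sector $[v,\omega)$ is determined by $v$, its base chamber and an apartment
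containing it. Strong transitivity carries the chamber and apartment for one
such sector to those for any other, by an element which fixes $v$ because it
preserves types. The sum is therefore a constant $\beta\le\alpha_\fs$. This
constant is independent of $v$, as $G$ is transitive on vertices of type $\fs$.
\end{proof}

\begin{lemma}\label{half}
$\beta\ge\alpha_\fs/2$.
\end{lemma}

\begin{proof}
Take a chamber $\sigma$ in an apartment $A$, and let $v$ be its vertex of type
$\fs$. Since $v$ is special, $A$ has a wall through $v$ parallel to $F_\sigma$.
Let $\sigma'\ni v$ be the mirror image of $\sigma$ in this wall, and let $x,x'$
be the barycentres of $F_\sigma,F_{\sigma'}$. The segment $[x,x']$ begins in
$\sigma$, ends in $\sigma'$, and is perpendicular to both panels
(Figure \ref{strip}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.4]
\filldraw[fill=gray!20] (0,0)--(-1.732,0)--(-1.732,1)--cycle;
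\filldraw[fill=gray!20] (0,0)--(1.732,0)--(1.732,1)--cycle;
\draw (-1.732,-0.5)--(-1.732,1.5);
\draw (1.732,-0.5)--(1.732,1.5);
\draw[dashed] (0,-0.5)--(0,1.5);
\draw[very thick] (-1.732,0)--(-1.732,1);
\draw[very thick] (1.732,0)--(1.732,1);
\draw (-1.732,0.5)--(1.732,0.5);
\fill (0,0) circle (1.3pt) node[below right] {$v$};
\fill (-1.732,0.5) circle (1.3pt) node[left] {$x$};
\fill (1.732,0.5) circle (1.3pt) node[right] {$x'$};
\node at (-1.25,0.22) {$\sigma$};
\node at (1.25,0.25) {$\sigma'$};
\end{tikzpicture}
\caption{The chambers $\sigma$ and $\sigma'$ in type $\widetilde G_2$.}
\label{strip}
\end{figure}

Suppose that $h_\sigma(\omega)=0$. Then $r_x^\omega$ immediately enters the
interior of a chamber $\tau\ne\sigma$ containing $F_\sigma$. In an apartment
containing $\sigma$ and $\tau$, these chambers lie on opposite sides of the
wall through $F_\sigma$. So $r_x^\omega$ makes an angle greater than $\pi/2$
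with $[x,x']$. If also $h_{\sigma'}(\omega)=0$, then the same is true of
$r_{x'}^\omega$, contrary to ({\bf F3}). Therefore
\begin{equation}\label{cover}
h_\sigma+h_{\sigma'}\ge\1 .
\end{equation}

The compact group $G_v$ preserves a probability measure on $\Omega$, and it
permutes the $\alpha_\fs$ chambers containing $v$ transitively. The functions
attached to these chambers thus all have the same integral, which is
$\beta/\alpha_\fs$ by (\ref{relations}). Integrating (\ref{cover}) gives
$2\beta/\alpha_\fs\ge1$.
\end{proof}

We now bound the order of $[\1]$. Put $c=\covol(\Gamma)$. Choose
representatives for the $\Gamma$-orbits of vertices of type $\fs$. Each chamber
has exactly one vertex of this type and $\Gamma$ acts freely, so the chambers
containing the chosen vertices represent each $\Gamma$-orbit of chambers exactly
once. By Remark \ref{free}, the number of chosen vertices is $c/\alpha_\fs$. The
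same reasoning applies to $\fs$-panels, of which there are $c/(q_\fs+1)$ orbits.
Sum $[h_\sigma]$ over the $\Gamma$-orbits of chambers, grouping the terms first
by vertices and then by panels. By (\ref{relations}),
\[
\frac{c}{\alpha_\fs}\,\beta\cdot[\1]
=\sum_{\Gamma\sigma}[h_\sigma]
=\frac{c}{q_\fs+1}\cdot[\1].
\]
Thus $[\1]$ is annihilated by the integer
\begin{equation}\label{m}
m=c\left(\frac{\beta}{\alpha_\fs}-\frac1{q_\fs+1}\right).
\end{equation}
Since $\frac12\le\beta/\alpha_\fs\le1$ and $q_\fs\ge2$, we have $0<m<c$. Hence
$[\1]$ has finite order, and $\ord([\1])<\covol(\Gamma)$.

It remains to prove finite generation.

\begin{lemma}\label{generate}
The subgroups $M_\sigma$ together generate $C(\Omega,\ZZ)$.
\end{lemma}

\begin{proof}
Fix $x\in\Delta$. For a point $y\ne x$, let $U_y$ be the set of $\omega$ such
that $r_x^\omega$ passes through $y$. The geodesic $[x,y]$ lies in an apartment,
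so some chamber $\sigma$ contains a final segment $[z,y]$ of it, with $z\ne y$.
By ({\bf F2}), $\omega\in U_y$ if and only if $[z,y]$ followed by $r_y^\omega$
is a geodesic. This condition is $G_\sigma$-invariant. So the characteristic
function of $U_y$ lies in $M_\sigma$, and $U_y$ is clopen.

For $t>0$, the nonempty sets $U_y$ with $d(x,y)=t$ form a partition of
$\Omega$, which is finite by compactness. Given $f\in C(\Omega,\ZZ)$, the sets
\[
E_t=\{(\omega,\omega')\in\Omega\times\Omega :
r_x^\omega(t)=r_x^{\omega'}(t),\ f(\omega)\ne f(\omega')\}
\]
are therefore compact. They decrease as $t$ increases, by uniqueness of
geodesics. Their intersection is empty, since $r_x^\omega$ determines $\omega$.
Hence some $E_t$ is empty. For this $t$, the function $f$ is constant on each
set of the partition, so it is an integer combination of their characteristic
functions.
\end{proof}

Since $g\cdot M_\sigma=M_{g\sigma}$, the image of $M_\sigma$ in $\Omega_\Gamma$
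depends only on the $\Gamma$-orbit of $\sigma$. By Lemma \ref{generate},
$\Omega_\Gamma$ is the sum of $c$ finitely generated subgroups. This completes
the proof of Theorem \ref{main}. \qed

\section{Calculations in low rank}\label{lowrank}

Write $n_\fs=c/\alpha_\fs$ for the number of $\Gamma$-orbits of vertices of type
$\fs$.

\begin{example}
Let $\Delta$ be a tree. Among the edges $\sigma$ at $v$, the only one with
$h_\sigma(\omega)=0$ is the first edge of $[v,\omega)$. So
$\beta=\alpha_\fs-1$, and (\ref{m}) becomes
\[
m=c-n_\fs-\frac{c}{q_\fs+1}=-\chi(\Gamma\backslash\Delta),
\]
the number of edges of the quotient graph minus the number of vertices. This is
the relation found in \cite[Section 1]{R1}. By \cite{R2}, $m$ is the exact
order of $[\1]$ in this case.
\end{example}

\begin{example}
Let $\Delta$ have type $\widetilde A_2$ and order $q$. For $j=0,1,2,3$, the
numbers of chambers $\sigma\ni v$ at distance $j$ from the base chamber of
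$[v,\omega)$ are $1,2q,2q^2,q^3$. In an apartment containing $\sigma$ and
$[v,\omega)$, the outward normal to $\sigma$ along $F_\sigma$ makes an angle
$j\pi/3$ with the axis of the sector. So $h_\sigma(\omega)=1$ exactly when
$j\ge2$. Thus $\beta=q^3+2q^2$ and $\alpha_\fs=(q+1)(q^2+q+1)$, which gives
\[
m=(q+1)(q^2-1)\,n_\fs .
\]
\end{example}

\begin{remark}
In general $m$ is larger than the order of $[\1]$. Calculations adapted to
particular types give smaller annihilators: see \cite[Section 4]{R} for
buildings of dimension two, including type $\widetilde G_2$, and \cite{R1} for
K-theory in type $\widetilde A_n$. Those refinements are separate from
\cite[Theorem 2.1]{R} and are not reproved here.
\end{remark}

\end{document}
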